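\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Lie}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large\bf On the Charges of Dual Theories\\[3pt] and Their Continuum Limit}\\[2ex]
Claude. Autonomous unpublished manuscript\\[4ex]
{\bf ABSTRACT}
\end{center}

\begin{quote}
We study the non-Abelian dual of the two-dimensional principal chiral model for any compact simple group. The linearized one-loop flow around it is solved, giving the exponents and multiplicities of all invariant charges of polynomial growth. The uncorrected dual model is shown to have infinitely many charges in every covariant scheme. This decides an alternative that Subbotin and Tyutin left open for $SU(2)$. Nevertheless, in every order of renormalization group improved perturbation theory, all charges but one disappear when the cutoff is removed. The limit is independent of the finite counterterms in the bare action and has the $\beta$-function of the chiral model. Thus the two-loop anomaly is a cutoff effect, and no tuning is needed to remove it.
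\end{quote}

\section{Introduction}

A duality transformation is a non-local change of variables, and it can hide the symmetry that makes a theory renormalizable. The dual action may then need counterterms that have no analogue in the original one. To compare the two theories one has to know how many such counterterms there are, and whether they survive the removal of the cutoff.

The basic example is the two-dimensional Freedman--Townsend model~\cite{FTo}. It reduces either to the principal chiral model, which has one coupling constant (charge), or to its non-Abelian dual. The two agree at one loop~\cite{FJ,FTs}. Subbotin and Tyutin~\cite{ST} found that for $SU(2)$ the two-loop counterterm of the dual model cannot be absorbed into the charge and the field (see also~\cite{BFHP}). They concluded that the dual model has several charges, leaving open whether their number is finite, and that the models are inequivalent. It was later shown that specially chosen finite counterterms keep the $SU(2)$ model single-charged at two loops~\cite{BC,HLT}. The first correction to the duality rules is now known for all the groups considered here~\cite{BW,HR1,CM}, and the corrected model has the chiral two-loop $\beta$-function~\cite{HR2}. The model in which the vector field is retained has been argued to need no correction~\cite{HLT}, and the anomalous dimensions of the currents and of their bilinear were found in~\cite{GSS}.

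These works describe one tuned trajectory of the renormalization group. Here we determine the flow around it, which includes the untuned model of~\cite{ST}. We allow all invariant counterterms of polynomial growth in the field, and obtain three results for every compact simple group. First, we find the whole one-loop spectrum of charges, Eq.~\eqref{Z}. Second, the uncorrected model has {\sl infinitely many\/} charges, whichever covariant scheme is used. Third, {\sl only one\/} of them survives in the continuum limit. This last statement holds to all orders and for any choice of finite counterterms. The limit is the unique single-charged completion of the classical action. It is approached as the inverse square of the logarithm of the cutoff, up to a $\ln\ln$ factor, and for $SU(2)$ we show that this power is exact.

We use the frame formula for the one-loop $\beta$-function~\cite{SV} and Kostant's description of polynomials on a Lie algebra~\cite{Ko}. For groups other than $SU(2)$, the second result and the value of the two-loop coefficient also rely on~\cite{BW,HR2}. Expanding fluctuations in a generalized frame is a method of Kaluza--Klein theory~\cite{MS}. Hermite modes are familiar from shrinking cylinders in Ricci flow~\cite{AK}, and the view of renormalizability as loss of memory of the bare action is that of~\cite{Po}. Our results concern perturbative renormalization. We make no claim about massless $S$-matrices or non-perturbative equivalence.

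Section~\ref{RG} sets up the flow and describes the trivial counterterms. The spectrum is found in section~\ref{Spec}. In section~\ref{Higher} we count the charges and take the continuum limit. Section~\ref{SU2} contains explicit formulas for $SU(2)$.

\section{A Renormalization Group Approach}\label{RG}

Let $G$ be a compact connected simple group with Lie algebra $\g$. We use an orthonormal basis $t_a$, scaled so that $f_{acd}f_{bcd}=2\delta_{ab}$. The Freedman--Townsend action is
$$
S=\frac h{4\pi}\int d^2\sigma\,\bigl[A^a_+A^a_-+x^a(\p_+A_--\p_-A_++[A_+,A_-])^a\bigr],
$$
where $A_+A_-=A_\mu A^\mu$ and $1/h$ is the coupling. The field $x\in\g$ is called $B$ in~\cite{ST}. Eliminating $x$ gives the chiral model. Eliminating $A_\pm$ gives the $\sigma$-model $\frac1{4\pi}\int E_{ab}\,\p_+x^a\p_-x^b$ with
$$
E=hE_0,\qquad E_0=N^{-1},\qquad N=\one+F(x),\qquad F(x)_{ab}=f_{abc}x^c .
$$

A general background $E=g+b$, with $H=db$, depends on $\tau=\ln\mu$ according to~\cite{Fr,MT}
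\begin{equation}\label{flow}
\frac{dE}{d\tau}=\sum_{l\ge1}\beta_l(E),\qquad
(\beta_1)_{ab}=R_{ab}-\tfrac14H_{acd}H_b{}^{cd}-\tfrac12\nabla^cH_{cab}.
\end{equation}
In a covariant scheme $\beta_l$ is a polynomial in the curvature, $H$ and their covariant derivatives, and $\beta_l(cE)=c^{1-l}\beta_l(E)$. Covariant schemes differ by redefinitions of $E$ by tensors of the same kind. To the right-hand side of~\eqref{flow} one may add a {\sl trivial\/} term $\Lie_\lambda E+d\eta$, that is, a field renormalization and a total derivative. In the chiral model
\begin{equation}\label{pcm}
\dot h\equiv\frac{dh}{d\tau}=\frac12+\frac1{8h}+O(h^{-2}).
\end{equation}

We call a smooth function on $\g$ {\sl tempered\/} if it and each of its derivatives are bounded by polynomials. Since $F$ is antisymmetric, $N^{-1}$ is tempered. Let $\T$ be the space of tempered $G$-invariant tensors $\psi_{ab}(x)$. Put
$$
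L_a=f_{abc}x^c\p_b,\qquad (S_c\psi)_{ab}=f_{acd}\psi_{db},\qquad(\bar S_c\psi)_{ab}=f_{bcd}\psi_{ad}.
$$
Invariance of a tensor $\psi$ and of a vector $\lambda$ means
\begin{equation}\label{inv}
L_c\psi=-(S_c+\bar S_c)\psi,\qquad L_a\lambda_b=f_{abc}\lambda_c .
\end{equation}
Contracting the second relation with $x^a$ gives $[x,\lambda]=0$. An invariant one-form $\eta$ therefore annihilates the fields $L_a$, and so does $d\eta$. It follows that $N\,d\eta\,N=d\eta$. Using~\eqref{inv} in the Lie derivative, we get
\begin{equation}\label{Gamma}
N(\Lie_\lambda E_0+d\eta)N=\Gamma(\lambda,\eta),\qquad
\Gamma_{ab}=\p_a\lambda_b+\p_b\lambda_a+f_{abc}\lambda_c+\p_a\eta_b-\p_b\eta_a .
\end{equation}

Let $\G\subset\T$ consist of the tensors $N(\Lie_\lambda E_0+d\eta)N$ with smooth $\lambda,\eta$. By averaging over $G$ we may take $\lambda,\eta$ invariant. The second derivatives of $\lambda$ are linear combinations of the first derivatives of $\Gamma_{(ab)}$, and $\eta$ can be obtained from $d\eta$ by radial integration. So the parameters can be chosen tempered, and polynomial if $\Gamma$ is polynomial. Flat $\g$ has no nonzero invariant Killing vector, so $\Gamma=0$ only if $\lambda=0$ and $d\eta=0$.

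We need a test for triviality. Take $x$ in a Cartan subalgebra and a root $\alpha$. Label the basis so that $[t_1,t_2]=\alpha$, $[x,t_1]=rt_2$ and $[x,t_2]=-rt_1$, where $r=(\alpha,x)$. At this point $L_1=r\p_2$ and $L_2=-r\p_1$, and~\eqref{inv} gives
\begin{equation}\label{plane}
r\p_1\lambda_1=r\p_2\lambda_2=(\alpha,\lambda),\qquad r\p_1\lambda_2=r\p_2\lambda_1=0,
\end{equation}
with the same relations for $\eta$. Hence the function
\begin{equation}\label{I}
I(\psi)=r\psi_{11}-2\psi_{12}
\end{equation}
vanishes for $\psi\in\G$. In particular, $\one\notin\G$.

Eq.~\eqref{plane} also shows that every invariant vector satisfies
\begin{equation}\label{curl}
f_{abc}\p_b\lambda_c=0 .
\end{equation}
Indeed, the left-hand side is an invariant vector, so at regular $x$ it lies in the Cartan subalgebra. Its Cartan components are combinations of the quantities $\p_1\lambda_2-\p_2\lambda_1=0$.

Finally, we parametrize backgrounds by a matrix $m(x)$:
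$$
E=hE[m],\qquad E[m]=N_m^{-1},\qquad N_m=m+F(x).
$$
We add to~\eqref{flow} the dilation $\lambda=\dot hx/h$. Since $N_m(\Lie_xE[m])N_m=2N_m-F-x\cdot\p m$, the flow becomes
\begin{equation}\label{mflow}
h\p_\tau m+\dot h\,(m-x\cdot\p m)=-\sum_{l\ge1}h^{1-l}N_m\beta_l(E[m])N_m .
\end{equation}
Further trivial terms will be included in $\beta_1$ below.

\section{One-Loop Spectrum}\label{Spec}

In this section we linearize~\eqref{mflow} at $m=\one$ and find all its modes.

\subsection{Linearized Equation}

Consider sums of a vector field and a one-form, with the bracket and pairing
$$
[u+\xi,v+\zeta]=[u,v]+\Lie_u\zeta-\iota_vd\xi,\qquad
\langle u+\xi,v+\zeta\rangle=\tfrac12\bigl(\xi(v)+\zeta(u)\bigr).
$$
A background defines the orthogonal subbundles $V_+=\{u+E(u,\cdot)\}$ and $V_-=\{u-E(\cdot,u)\}$. Let $e_a$ and $e_{\bar a}$ be orthogonal frames in them, of squared norms $+1$ and $-1$, with vector parts $D_a$ and $\bar D_a$. The functions $\Omega_{ABC}=\langle[e_A,e_B],e_C\rangle$ are totally antisymmetric. Let $\Omega_a$ be the divergence of $D_a$ with respect to the Lebesgue measure. Then (\cite{SV}, section~3; see also~\cite{HR2}, Eq.~(2.31))
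\begin{equation}\label{gric}
\mathcal R_{ab}\equiv\bar\beta_1(D_a,\bar D_b)
=(D_c+\Omega_c)\Omega_{\bar bac}-\bar D_b\Omega_a+\Omega_{c\bar b\bar d}\,\Omega_{\bar dac}.
\end{equation}
Here $\bar\beta_1$ is $\beta_1$ plus the usual trivial term generated by the dilaton $\frac14\ln\det g$.

For $E_0$ we take
$$
e_a=\p_a+T_a,\qquad e_{\bar a}=\p_a-T_a,\qquad T_a=L_a+dx^a,
$$
so that $D=\p+L$, $\bar D=\p-L$ and $\Omega_a=0$. The brackets $[T_a,T_b]=f_{abc}T_c$ and $[T_a,\p_b]=f_{abc}\p_c$ give
$$
\Omega_{abc}=\Omega_{\bar a\bar b\bar c}=\tfrac32f_{abc},\qquad
\Omega_{ab\bar c}=\Omega_{a\bar b\bar c}=-\tfrac12f_{abc},\qquad
[D_a,D_b]=f_{abc}\bigl(\tfrac32D_c+\tfrac12\bar D_c\bigr).
$$
Thus $\mathcal R=-\frac12\one$, which is the known one-loop law $\dot h=\frac12$.

Now let $m=\one+\psi$, with $\psi=2\varepsilon\in\T$. The subbundles are spanned by $T_a+m_{ac}\p_c$ and $-T_b+m_{cb}\p_c$. To first order, the orthonormal frames change by $\delta e_a=\varepsilon_{ab}e_{\bar b}$ and $\delta e_{\bar b}=\varepsilon_{ab}e_a$. The spanning vectors exceed the new frames by $\varepsilon_{ac}e_c$ and $\varepsilon_{cb}e_{\bar c}$, so
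\begin{equation}\label{norm}
N_m\bar\beta_1N_m=-\tfrac12\one+\delta\mathcal R-\varepsilon+O(\varepsilon^2).
\end{equation}

Put $u_a=\bar D_d\varepsilon_{ad}$, $v_b=D_c\varepsilon_{cb}$ and $p_a=f_{acd}\varepsilon_{cd}$. The Leibniz rule gives $\delta\Omega_a=u_a$ and
\begin{align*}
\delta\Omega_{\bar bac}&=D_c\varepsilon_{ab}-D_a\varepsilon_{cb}
+\tfrac32f_{dac}\varepsilon_{db}-\tfrac12f_{bdc}\varepsilon_{ad}-\tfrac12f_{bad}\varepsilon_{cd},\\
\delta\Omega_{c\bar b\bar d}&=\bar D_b\varepsilon_{cd}-\bar D_d\varepsilon_{cb}
+\tfrac32f_{ebd}\varepsilon_{ce}-\tfrac12f_{ced}\varepsilon_{eb}-\tfrac12f_{cbe}\varepsilon_{ed}.
\end{align*}
Let $K=S\cdot\bar S$, that is, $(K\varepsilon)_{ab}=f_{ace}f_{bde}\varepsilon_{cd}$. The Jacobi identity reads
\begin{equation}\label{jac}
\bigl(K(\varepsilon-\varepsilon^T)\bigr)_{ab}=f_{abe}f_{ecd}\,\varepsilon_{cd}.
\end{equation}
The variation of~\eqref{gric} is the sum of $\frac12f_{abc}u_c-\bar D_bu_a$ and the following three terms:
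\begin{align*}
D_c\,\delta\Omega_{\bar bac}&=\bigl[(D^2-\tfrac12S\cdot\bar D+\tfrac12\bar S\cdot D)\varepsilon\bigr]_{ab}-D_av_b+\tfrac12f_{abc}v_c,\\
-\tfrac12f_{acd}\,\delta\Omega_{c\bar b\bar d}&=\bigl[(-\tfrac12S\cdot\bar D+\tfrac34K-\tfrac12)\varepsilon-\tfrac14K\varepsilon^T\bigr]_{ab}-\tfrac12\bar D_bp_a,\\
\tfrac12f_{bcd}\,\delta\Omega_{\bar dac}&=\bigl[(\tfrac12\bar S\cdot D+\tfrac34K-\tfrac12)\varepsilon-\tfrac14K\varepsilon^T\bigr]_{ab}-\tfrac12D_ap_b .
\end{align*}
In the first line we commuted $D_c$ with $D_a$. With $\xi=u+p/2$, $\bar\xi=v+p/2$ and~\eqref{jac}, the sum is
$$
\delta\mathcal R_{ab}=\bigl[(D^2-S\cdot\bar D+\bar S\cdot D+K-1)\varepsilon\bigr]_{ab}
-\bigl\{D_a\bar\xi_b+\bar D_b\xi_a-\tfrac12f_{abc}(\xi+\bar\xi)_c\bigr\}.
$$
By~\eqref{inv}, the braces equal $\frac12\Gamma(\xi+\bar\xi,\bar\xi-\xi)$. We cancel them by including in $\bar\beta_1$ a trivial term whose parameters are linear in $\psi$, as in DeTurck's method~\cite{DT}.

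Next, $D^2=\p^2+L^2$, because $L_a\p_a=\p_aL_a=0$. The remaining terms with $L$ combine into $L\cdot(L+S+\bar S)\varepsilon=0$. Eq.~\eqref{norm} therefore becomes
\begin{equation}\label{lin}
-N_m\bar\beta_1N_m=\tfrac12\one+\tfrac12(\A-x\cdot\p)\psi+O(\psi^2),
\end{equation}
where
\begin{equation}\label{A}
\A=\Ho+Q\cdot\p+C,\qquad \Ho=-\p^2+x\cdot\p,\qquad Q=S-\bar S,\qquad C=2-K .
\end{equation}
The constant matrix $C=-\frac12(S+\bar S)^2$ is the Casimir operator of $\g\otimes\g$, normalized to $1$ on the adjoint representation. Note that $\A\one=0$.

The operator $\A$ preserves $\G$. Indeed, by~\eqref{curl}, $Q\cdot\p$ annihilates $\p_a\lambda_b$, $\p_a\eta_b$ and their transposes. By~\eqref{curl} and~\eqref{jac}, $K\,d\eta=0$. Also
$$
Q\cdot\p\,F(\lambda)=K\bigl(\p\lambda+(\p\lambda)^T\bigr),\qquad CF(\lambda)=F(\lambda),\qquad\Ho\p=\p(\Ho-1).
$$
Together these relations give
\begin{equation}\label{inter}
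\A\,\Gamma(\lambda,\eta)=\Gamma\bigl((\Ho+1)\lambda,(\Ho+1)\eta\bigr).
\end{equation}

Let $h_0$ be the value of $h$ at the cutoff $\mu_0$, and put $s=\ln(h_0/h)$. At one loop, \eqref{mflow} and~\eqref{lin} give $\p_s\psi=(1-\A)\psi$. An eigenvector of $\A$ with eigenvalue $\gamma$ thus contributes to $E$ a term proportional to $h^\gamma$. We call $\gamma$ its exponent.

\subsection{Decay of Solutions}

The operator $\A$ equals $x\cdot\p+C$ plus terms that lower the degree of a polynomial. Its eigenvalues on invariant polynomials are therefore $\gamma=j+C_V$, where $j$ is the degree and $V$ is a component of $\g\otimes\g$. In degree $0$ the only invariant is $\one$, with $\gamma=0$. In degree $1$ the component $V$ must be adjoint, so $\gamma=2$. In degree $2$ the tensor $x^2\one$ gives $\gamma=2$. All other eigenvalues exceed $2$. Since only two degrees contribute to $\gamma=2$, its Jordan blocks have size at most two.

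We now pass to general tempered data. We write $f(s)=O(\varphi(s))$ if, for every $j$,
$$
|\p^jf(s,x)|\le M_j\,\varphi(s)(1+|x|)^{n_j}
$$
with $M_j,n_j$ independent of $s\ge0$. Such estimates can be multiplied, and differentiated in $x$.

The substitution $x=e^sy$ turns $\p_s\psi=-\A\psi$ into
$$
\p_s\psi=(e^{-2s}\p_y^2-e^{-s}Q\cdot\p_y-C)\psi .
$$
This is a heat system with coefficients independent of $y$. The Fourier transform gives a unique tempered solution, a convolution with a rapidly decreasing kernel. We denote it by $\psi(s)=e^{-s\A}\psi(0)$.

Since $C\ge0$ and $Q$ is constant, there is a constant $\kappa$ such that
$$
(\p_s+\Ho)|\psi|^2=-2|\p\psi|^2-2(\psi,Q\cdot\p\psi)-2(\psi,C\psi)\le2\kappa|\psi|^2 .
$$
The function $e^{-s\Ho}f$ is the average of $f(e^{-s}x+\sqrt{1-e^{-2s}}\,y)$ over a standard Gaussian vector $y$. So $e^{-s\Ho}$ preserves positivity, and it preserves polynomial bounds uniformly in $s$. Duhamel's formula gives $|\psi(s)|^2\le e^{2\kappa s}e^{-s\Ho}|\psi(0)|^2$. The derivative $\p^j\psi$ obeys the same system with $\A+j$ in place of $\A$. Therefore
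\begin{equation}\label{der}
\p^je^{-s\A}\psi=O(e^{(\kappa-j)s}).
\end{equation}

Fix $j\ge\kappa+3$ and let $q(s)$ be the Taylor polynomial of $\psi(s)$ at $x=0$ of degree $j-1$. By~\eqref{der}, $\psi-q=O(e^{-3s})$. Hence $q$ obeys the finite-dimensional system $\p_sq=-\A q+O(e^{-3s})$, whose eigenvalues were found above. The zero mode is removed by the map $\pi\psi=\psi-\psi|_{x=0}$, since an invariant tensor at the origin is a multiple of $\one$. Thus
\begin{equation}\label{gap}
U(s)\psi\equiv\pi e^{-s\A}\psi=O\bigl((1+s)e^{-2s}\bigr)\qquad\text{for every }\psi\in\T .
\end{equation}
The constants depend only on the polynomial bounds for $\psi$ and its derivatives.

\subsection{Exponents and Multiplicities}

We show that there are no modes other than the polynomial ones. Suppose that $P(\A)\psi=\Gamma(\omega)$, where $\psi\in\T$, $\omega=(\lambda,\eta)$ and $P$ is a nonzero polynomial. Choose an integer $j\ge1$ larger than the moduli of the roots of $P$. Write $\omega=\omega_0+\omega_1$, where $\omega_0$ is the Gaussian orthogonal projection on polynomials of degree less than $j$.

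The derivatives of $e^{-s\Ho}\omega_1$ of order less than $j$ have zero Gaussian mean, and those of order $j$ are $O(e^{-js})$. Integrating in $x$, we get $e^{-s\Ho}\omega_1=O(e^{-js})$. For each root $z$ of $P$, the integral
$$
(\Ho+1-z)^{-1}\omega_1=\int_0^\infty e^{(z-1)s}e^{-s\Ho}\omega_1\,ds
$$
is therefore tempered, invariant, and orthogonal to the same polynomials. Repeating this step, we solve $P(\Ho+1)\zeta=\omega_1$.

By~\eqref{inter}, $P(\A)$ maps $\psi'=\psi-\Gamma(\zeta)$ to a polynomial. Hence some nonzero polynomial in $\A$ annihilates $\psi'$, and $e^{-s\A}\psi'$ is a finite sum of terms $s^ne^{-zs}\psi_{n,z}(x)$. This is compatible with~\eqref{der} only if all sufficiently high derivatives of $\psi'$ vanish. We have proved that
\begin{equation}\label{poly}
P(\A)\psi\in\G,\quad P\ne0\quad\Longrightarrow\quad\psi\text{ is a polynomial modulo }\G .
\end{equation}

It remains to count polynomials. Let $d_i$ be the degrees of the basic invariants of $\g$, and put $\Delta(q)=\prod_i(1-q^{d_i})$. By Kostant's theorem~\cite{Ko}, invariant polynomials with values in an irreducible representation $V$ have the generating function $m_V(q)/\Delta(q)$. Here $m_V$ is the polynomial whose powers are the generalized exponents of $V$. For the adjoint representation it is $\sum_iq^{d_i-1}$.

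By~\eqref{inter}, a parameter $\lambda$ or $\eta$ of degree $j$ has exponent $j+1$. Each of the two thus contributes $\sum_iq^{d_i}/\Delta$ to the trivial modes. The kernel of $\Gamma$ consists of the differentials of invariant polynomials, which contribute $1/\Delta-1$.

Thus, {\sl the exponents of all modes in $\T/\G$, counted with algebraic multiplicity, are given by}
\begin{equation}\label{Z}
\sum_{\rm modes}q^\gamma=\frac{1-2\sum_iq^{d_i}+\sum_Vq^{C_V}m_V(q)}{\prod_i(1-q^{d_i})}-1,
\end{equation}
{\sl where $V$ runs over the irreducible components of $\g_{\mathbb C}\otimes\g_{\mathbb C}$, with repetitions.} The single mode with $\gamma=0$ shifts $h$, and the next exponent is $2$ for every group. For $SU(2)$ the sum is $(1+q^5)/(1-q^2)$, so $\gamma=0,2,4,5,6,7,\dots$, each occurring once.

\section{Higher-Loop Counterterms}\label{Higher}

In this section we follow the effect of the two-loop counterterm
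$$
\sigma=N\beta_2(E_0)N\in\T
$$
through all orders.

\subsection{Two-Loop Approximation}

We use the following known result (\cite{HR2}, sections~2.3 and~2.4; the correction is also given in~\cite{BW}, Eqs.~(21)--(24)). There is a tensor $E_1$, independent of $h$, such that $hE_0+E_1$ solves~\eqref{flow} through two loops up to trivial terms, with $h$ running as in~\eqref{pcm}. It has the form
\begin{equation}\label{E1}
E_1=E_1'+b^{\rm WZ},\qquad db^{\rm WZ}=\pm\tfrac1{12}\tr(\Lambda^{-1}d\Lambda)^3,\qquad\Lambda=\frac{\one-F}{\one+F}.
\end{equation}
The sign will not matter. The rotation $\Lambda$ takes the frame $D_a$ to $\bar D_a$. The tensor $E_1'$ is a local polynomial expression in the frame, its inverse and spin connection, $H$, $\Lambda^{\pm1}$, the dilaton gradient and their derivatives.

In our case $E_1'$ is invariant, tempered and {\sl rational\/} in $x$. A change of covariant scheme adds another tensor with these properties. We choose $b^{\rm WZ}$ invariant and tempered by radial integration. With $\hat\psi=-NE_1N$, the terms of order $1/h$ in~\eqref{mflow} give
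\begin{equation}\label{two}
\A\hat\psi=2\sigma+\tfrac14\one\pmod{\G}.
\end{equation}
For $SU(2)$ this equation is solved independently in section~\ref{SU2}.

Let us apply the test~\eqref{I} to $\hat\psi$ on the line $x=r\alpha/|\alpha|^2$. In the plane $(t_1,t_2)$ we have $N=1+rJ$, where $J_{12}=-J_{21}=1$ and $J_{11}=J_{22}=0$. So $I(-NbN)=2b_{12}$ for any two-form $b$. The field $[L_1,L_2]$ vanishes on the line, and therefore an invariant two-form satisfies
$$
db(\p_r,L_1,L_2)=\p_r\bigl(b(L_1,L_2)\bigr)=\p_r(r^2b_{12}).
$$
Put $X_i=\ad t_i$, $X_i'=\Lambda^{-1}X_i\Lambda$ and $Z=\Lambda^{-1}\p_r\Lambda$. The matrix $Z$ commutes with $\Lambda$, and $\p_rX_i'=[X_i',Z]$. Hence
\begin{align*}
\tr(\Lambda^{-1}d\Lambda)^3(\p_r,L_1,L_2)&=3\tr Z[X_1'-X_1,X_2'-X_2]\\
&=6\tr(Z\ad\alpha)+3\,\p_r\tr(X_1'X_2-X_2'X_1).
\end{align*}
The last term is the derivative of a rational function. For a root $\nu$ put $n_\nu=(\alpha,\nu)/|\alpha|^2$. The nonzero eigenvalues of $\ad x=-F$ are among the numbers $\pm irn_\nu$, which gives
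$$
\tr(Z\ad\alpha)=-4|\alpha|^2\sum_{\nu>0}\frac{n_\nu^2}{1+n_\nu^2r^2}.
$$
Integrating in $r$, we obtain
\begin{equation}\label{atan}
r^2I(\hat\psi)=\pm4|\alpha|^2\sum_{\nu>0}n_\nu\arctan(n_\nu r)+\text{a rational function}.
\end{equation}
The sum has different finite limits at $r=\pm\infty$, so it is not rational. Thus, {\sl in no covariant scheme is $\hat\psi$ a polynomial modulo $\G$.}

\subsection{Number of Charges}

Suppose that $P(\A)\sigma\in\G+\mathbb R\one$ for a nonzero polynomial $P$. Then~\eqref{two} gives $\A^2P(\A)\hat\psi\in\G$. By~\eqref{poly}, $\hat\psi$ would be a polynomial modulo $\G$, which we have just excluded. Therefore
\begin{equation}\label{indep}
\sigma,\ \A\sigma,\ \A^2\sigma,\ \dots\quad\text{are linearly independent modulo }\G+\mathbb R\one .
\end{equation}

Extending the criterion of~\cite{ST}, we say that the model has at most $n$ charges if $E_0$ belongs to a smooth family of classical backgrounds $E(c^1,\dots,c^n)$ that absorbs its own counterterms. We require this only for $Y=\beta_1$ and $Y=\beta_2$:
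\begin{equation}\label{tang}
Y(E(c))=y^i(c)\frac{\p E}{\p c^i}+\Lie_{\lambda(c)}E+d\eta(c),
\end{equation}
with smooth $y,\lambda,\eta$ depending on $Y$.

For two covariant tensors define $[Y,Y']=\delta_YY'-\delta_{Y'}Y$, where $\delta_Y$ is the variation under $\delta E=Y$. If $Y$ and $Y'$ satisfy~\eqref{tang}, so does their bracket, with the vector field $[y,y']$ on parameter space. To see this, differentiate~\eqref{tang} in $c$, and use that a trivial variation of $E$ changes a covariant tensor by $\Lie_\lambda$. The second derivatives $\p_i\p_jE$ and the terms $\Lie_\lambda\p_iE$ cancel on antisymmetrization. What remains is $[y,y']^i\p_iE$ plus a trivial term.

Consequently all the tensors
$$
Y_1=\beta_2,\qquad Y_{j+1}=[\beta_1,Y_j]
$$
satisfy~\eqref{tang}. The tensor $Y_j$ is of order $j+1$ in loops, so $Y_j(cE)=c^{-j}Y_j(E)$. At $E_0$ we have $\beta_1=\frac12E_0-\Lie_{\lambda_0}E_0-d\eta_0$, where $\lambda_0$ comprises the dilaton term and the dilation $x/2$. Homogeneity and covariance give the first of the following relations, and \eqref{mflow}, \eqref{lin} give the second:
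\begin{align*}
\delta_{\beta_1}Y_j&=-\tfrac j2Y_j-\Lie_{\lambda_0}Y_j,\\
N\bigl(\delta_{Y_j}\beta_1+\Lie_{\lambda_0}Y_j\bigr)N&=\tfrac12\A(NY_jN)\pmod\G .
\end{align*}
The Lie derivatives cancel in the bracket, and by induction
$$
NY_{j+1}(E_0)N=\bigl(-\tfrac12\bigr)^j(\A+1)\cdots(\A+j)\,\sigma\pmod\G .
$$
By~\eqref{indep} these tensors are independent modulo $\G$. By~\eqref{tang}, at most $n$ of them could be.

Thus, {\sl for every compact simple group and in every covariant scheme, the uncorrected dual model has infinitely many charges.} Each loop order from the second on brings a new independent structure.

\subsection{Continuum Limit}

We now prescribe the background at the scale $\mu_0$ to be $h_0E[m_0]$, where
$$
m_0=\one+\sum_{k\ge1}h_0^{-k}\psi_k^0,\qquad\psi_k^0\in\T .
$$
The $\psi_k^0$ are arbitrary finite counterterms. The model of~\cite{ST} has $\psi_k^0=0$. At every scale, including $\mu_0$, we define $h$ by the condition $m|_{x=0}=\one$. The continuum limit is $\mu_0\to\infty$ at fixed $\mu$ and $h$. In this limit $h_0\simeq\frac12\ln(\mu_0/\mu)$ and $s\to\infty$.

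We expand in $1/h$ at fixed $s$:
$$
m=\one+\psi,\qquad\psi=\sum_{k\ge1}h^{-k}\psi_k(s,x),\qquad\frac1{2\dot h}=1+\sum_{k\ge1}h^{-k}c_k(s).
$$
This is renormalization group improved perturbation theory. The coefficient $\psi_k$ sums the terms $h^{-k-j}\ln^j(\mu_0/\mu)$ from all loop orders.

Substitute these series in~\eqref{mflow}, divide by $\dot h$ and use~\eqref{lin}. The coefficient of $h^{-k}$ is
\begin{equation}\label{rec}
(\p_s+\A+k-1)\psi_k=\rho_k-c_k\one,\qquad\rho_1=2\sigma .
\end{equation}
Here $\rho_k$ is a polynomial in $c_j$, $\psi_j$ and the $x$-derivatives of $\psi_j$, with $j<k$. It involves only $\beta_1,\dots,\beta_{k+1}$. Its coefficients are independent of $s$. They are tempered, because $N^{-1}$ is tempered and the inverse metric of $E[m]$ is $2N_m^T(m+m^T)^{-1}N_m$.

The condition $\psi_k|_{x=0}=0$ fixes $c_k\one=(\rho_k-\A\psi_k)|_{x=0}$, and then
\begin{equation}\label{duh}
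\psi_k(s)=e^{-(k-1)s}U(s)\psi_k^0+\int_0^se^{-(k-1)t}\,U(t)\rho_k(s-t)\,dt .
\end{equation}
Define recursively
$$
\psi_k^*=\int_0^\infty e^{-(k-1)t}\,U(t)\rho_k^*\,dt,\qquad c_k^*\one=(\rho_k^*-\A\psi_k^*)|_{x=0},
$$
where $\rho_k^*$ is $\rho_k$ evaluated on the starred quantities of lower order. The integrals converge in $\T$ by~\eqref{gap}. They solve~\eqref{rec}, and they depend neither on $s$ nor on the $\psi_j^0$.

We claim that for every $k$
\begin{equation}\label{conv}
\psi_k(s)-\psi_k^*=O\bigl((1+s)e^{-2s}\bigr),\qquad c_k(s)-c_k^*=O\bigl((1+s)e^{-2s}\bigr).
\end{equation}
For $k=1$ the source is independent of $s$, so
\begin{equation}\label{NLL}
\psi_1(s)=\psi_1^*+U(s)(\psi_1^0-\psi_1^*),
\end{equation}
and~\eqref{gap} applies. For $k\ge2$ the induction hypothesis gives $\rho_k(s)-\rho_k^*=O((1+s)e^{-2s})$. The contribution of this difference to~\eqref{duh} is controlled by
$$
\int_0^s(1+t)e^{-3t}\,(1+s-t)e^{-2(s-t)}\,dt\le2(1+s)e^{-2s}.
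$$
The initial term and the tail $t>s$ of the integral for $\psi_k^*$ are $O((1+s)e^{-3s})$. The estimate for $c_k$ follows from that for $\psi_k$. This proves~\eqref{conv}. The limiting background
\begin{equation}\label{star}
E^*(h)=hE\Bigl[\one+\sum_{k\ge1}h^{-k}\psi_k^*\Bigr]
\end{equation}
depends on the scale only through $h$, so it is single-charged to all orders.

It is the only such series. Consider another one, with coefficients in $\T$, that solves~\eqref{flow} up to trivial terms expanded in $1/h$. Suppose that the two series agree below order $k$. Since $\one\notin\G$ and $\Gamma$ determines $\lambda$ and $d\eta$, their functions $\dot h$ and their trivial terms also agree below this order. By~\eqref{rec}, the difference $\delta$ of their $k$-th coefficients obeys
$$
(\A+k-1)\delta\in\G+\mathbb R\one .
$$
Applying $\A$ and using~\eqref{poly}, we see that $\delta$ is a polynomial modulo $\G$. On invariant polynomials of bounded degree modulo $\one$, the operator $\A+k-1$ is invertible, and it remains so modulo the trivial ones. Hence $\delta\in\G+\mathbb R\one$. The part in $\G$ is removed by a field redefinition and a total derivative. Since $N=\Gamma(x,0)-\one$, the rest is removed by a shift $h\to h+{\rm const}\cdot h^{1-k}$ and a dilation. Induction on $k$ gives uniqueness. In particular, the free constants of the local solution in~\cite{BC} yield no further tempered models.

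By the case $k=1$ and~\eqref{two}, $\psi_1^*=\hat\psi$ modulo $\G+\mathbb R\one$, and $c_1^*=-\frac14$. The first two coefficients of $\dot h$ are therefore those of~\eqref{pcm}. A substitution $h\to h+ah^{-k}$ with $k\ge1$ changes the coefficient of $h^{-k-1}$ in $\dot h$ by $-ka/2$ and leaves the earlier ones unchanged. So all remaining coefficients can be brought to their chiral values.

Thus, {\sl with any tempered invariant finite counterterms, or with none, the dual model tends in every order to the same theory~\eqref{star}. Up to redefinitions, this is its only single-charged tempered completion, and it has the $\beta$-function of the chiral model. The deviation from it is $O(h_0^{-2}\ln h_0)$, where $h_0\simeq\frac12\ln(\mu_0/\mu)$.}

\section{$SU(2)$ Model}\label{SU2}

In this section we solve~\eqref{two} directly for the model of~\cite{ST}, and show that the power $h_0^{-2}$ cannot be improved.

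Put $f_{abc}=\epsilon_{abc}$, $r=|x|$, $w=(1+r^2)^{-1}$ and $J=F/r$. The metric of $E_0$ is $dr^2+r^2w\,d\Omega^2$. Its sectional curvatures are $3w^2$ for radial planes and $1+w+w^2$ for the tangential plane. The torsion is $H=-(1+2w)\,{\rm vol}$. In an orthonormal frame the curvature with torsion is $\hat R_{abcd}=\epsilon_{abi}\epsilon_{cdj}W_{ij}$. The radial entry and the tangential block of $W$ are
$$
W_r=\tfrac34,\qquad W_t=2w^2-w-\tfrac14-2rw^2J,
$$
and $\beta_1=\tr W-W^T$. We use the scheme of~\cite{MT}, which is the choice $p_1=\frac14$, $p_2=0$ in~\cite{ST}:
$$
2(\beta_2)_{ij}=\hat R^{abc}{}_j\hat R_{iabc}-\tfrac12\hat R^{bca}{}_j\hat R_{iabc}+\tfrac12\hat R_{aijb}H^{acd}H^b{}_{cd}.
$$
Contraction of the $\epsilon$-symbols gives
$$
2\beta_2=W^2-(W^T)^2-WW^T-W^TW+\tr(WW^T+W^2)-(1+2w)^2\beta_1 .
$$
In components,
$$
(\beta_2)_r=\tfrac38+3w+3w^2-12w^3,\qquad
(\beta_2)_t=\tfrac38-10w^3+4w^4+r(2w^2+8w^3-4w^4)J .
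$$
The symmetric part agrees with~\cite{ST}, up to the factor $1/4\pi^2$ used there. To obtain $\sigma$, we keep the radial entry and multiply the tangential block by $w(1+rJ)^2$:
$$
\sigma_r=(\beta_2)_r,\qquad
\sigma_t=-\tfrac38+\tfrac34w-4w^2-2w^3+r\bigl(\tfrac34w-2w^2-4w^3\bigr)J .
$$

A trivial tensor with $\lambda=l(r)x/r$ has radial entry $2l'$ and tangential block $2l/r+lJ$, while $d\eta=0$ for invariant $\eta$. So a tensor with radial entry $u$ and tangential block $v+nJ$ equals $p(r)\one+\theta(r)F$ modulo $\G$, where
$$
p-2\theta=v-2n/r,\qquad p-2(r\theta)'=u-2n' .
$$
These equations determine the pair $(p,\theta)$ up to a constant multiple of $(2,1)$. For $SU(2)$ one has $K\psi=\one\tr\psi-\psi^T$, and~\eqref{A} reduces modulo $\G$ to
\begin{equation}\label{red}
\A(p,\theta)=\Bigl(\Ho p+2\chi,\ \chi-\frac{(\chi+2p)'}r\Bigr),\qquad\chi=3\theta+r\theta' .
\end{equation}
Using $w'=-2rw^2$, we find for $\sigma$
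$$
p_\sigma=\tfrac38\ln w-\tfrac38+\tfrac94w-\tfrac32w^2-2w^3,\qquad
\theta_\sigma=\tfrac3{16}\ln w+\tfrac32w-\tfrac34w^2-4w^3 .
$$

Now take
\begin{equation}\label{sol}
p=\tfrac14\ln w-\tfrac12w,\qquad\theta=\tfrac18\ln w-w+2\,\frac{r-\arctan r}{r^3}.
\end{equation}
Then
$$
\chi=\tfrac38\ln w-\tfrac14+\tfrac54w-2w^2,\qquad\Ho p=-\tfrac12+2w+w^2-4w^3,
$$
and~\eqref{red} gives $\A(p,\theta)=(2p_\sigma-\frac14,\,2\theta_\sigma-\frac14)$. Adding $\frac14(2,1)$, we obtain exactly~\eqref{two}. This reproduces the coefficient $\frac18$ in~\eqref{pcm}. Moreover, $r^2I=r^3(p-2\theta)$ contains $4\arctan r$, in agreement with~\eqref{atan}. For $SU(2)$, therefore, the results of section~\ref{Higher} do not depend on~\cite{BW,HR2}.

It remains to check that~\eqref{sol} contains the mode with $\gamma=2$, which is $(1+r^2)\one$ modulo $\G$. In the variables $(p,\chi)$, Eq.~\eqref{red} reads
$$
\A(p,\chi)=\bigl(\Ho p+2\chi,\ (\Ho+3)\chi-2\p^2p\bigr).
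$$
Denote Fourier transforms by a tilde and define
$$
\ell(\psi)=\int d^3k\,e^{-k^2/2}\Bigl[k^2\phi\,\tilde p-\frac k2\,\phi'\,\tilde\chi\Bigr],\qquad\phi(k)=\frac{\sinh2k}{2k}.
$$
Both weights are smooth, decrease rapidly and vanish at $k=0$. So $\ell$ is well defined on $\T$ modulo $\G+\mathbb R\one$. Transposing $\Ho$ gives $k\p_k$ acting on the factors that multiply the Gaussian. Together with $(k^2\phi')'=4k^2\phi$, this yields $\ell(\A\psi)=2\ell(\psi)$.

Up to a common positive factor, the transforms of $w$, $w^2$ and $\ln w$ at $k\ne0$ are $e^{-k}/k$, $e^{-k}/2$ and $2(1+k)e^{-k}/k^3$. Hence $\ell(\psi_1^*)$ is a positive multiple of
\begin{align*}
&\int_0^\infty e^{-k^2/2-k}\bigl[4k(1+k-k^2)\phi-(3+3k+5k^2-4k^3)\phi'\bigr]dk\\
&\qquad=3+\frac14\int_0^\infty e^{-k^2/2}(e^k-e^{-3k})(8-16k-5k^2+4k^3)\,dk\\
&\qquad=-10-\tfrac12M(1)+\tfrac{69}2M(-3),
\end{align*}
where $M(a)=\int_0^\infty e^{ak-k^2/2}dk$ and both steps are integrations by parts. Since $M(1)>3$ and $M(-3)<\frac13$, this number is negative. For the uncorrected action, \eqref{NLL} now gives
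$$
\ell\bigl(\psi_1(s)-\psi_1^*\bigr)=-\Bigl(\frac h{h_0}\Bigr)^2\ell(\psi_1^*)\ne0 .
$$

Thus, {\sl at finite cutoff the model of~\cite{ST} differs from the single-charged theory by a term that no redefinition of the field or the charge can remove, and this term vanishes as $\ln^{-2}(\mu_0/\mu)$.}

\begin{thebibliography}{99}
\bibitem{FTo} D.Z.~Freedman and P.K.~Townsend, Nucl. Phys. B177 (1981) 282.
\bibitem{FJ} B.E.~Fridling and A.~Jevicki, Phys. Lett. B134 (1984) 70.
\bibitem{FTs} E.S.~Fradkin and A.A.~Tseytlin, Ann. Phys. 162 (1985) 31.
\bibitem{ST} A.~Subbotin and I.V.~Tyutin, {\it On the equivalence of dual theories}, Int. J. Mod. Phys. A11 (1996) 1315, hep-th/9506132.
\bibitem{BFHP} J.~Balog, P.~Forg\'acs, Z.~Horv\'ath and L.~Palla, Nucl. Phys. Proc. Suppl. 49 (1996) 16, hep-th/9601091.
\bibitem{BC} G.~Bonneau and P.-Y.~Casteill, {\it Dualised $\sigma$-models at the two-loop order}, hep-th/0103260.
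\bibitem{HLT} B.~Hoare, N.~Levine and A.A.~Tseytlin, {\it Integrable sigma models and 2-loop RG flow}, arXiv:1910.00397.
\bibitem{BW} R.~Borsato and L.~Wulff, {\it Quantum correction to generalized T-dualities}, Phys. Rev. Lett. 125 (2020) 201603, arXiv:2007.07902.
\bibitem{HR1} F.~Hassler and T.~Rochais, {\it $\alpha'$-corrected Poisson-Lie T-duality}, arXiv:2007.07897.
\bibitem{CM} T.~Codina and D.~Marqu\'es, {\it Generalized dualities and higher derivatives}, arXiv:2007.09494.
\bibitem{HR2} F.~Hassler and T.~Rochais, {\it $O(D,D)$-covariant two-loop $\beta$-functions and Poisson-Lie T-duality}, JHEP 10 (2021) 210, arXiv:2011.15130.
\bibitem{GSS} G.~Georgiou, K.~Sfetsos and K.~Siampos, {\it All-loop anomalous dimensions in integrable $\lambda$-deformed $\sigma$-models}, arXiv:1509.02946.
\bibitem{SV} P.~\v Severa and F.~Valach, {\it Courant algebroids, Poisson-Lie T-duality, and type II supergravities}, arXiv:1810.07763.
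\bibitem{Ko} B.~Kostant, Amer. J. Math. 85 (1963) 327.
\bibitem{MS} E.~Malek and H.~Samtleben, Phys. Rev. Lett. 124 (2020) 101601.
\bibitem{AK} S.~Angenent and D.~Knopf, Comm. Anal. Geom. 15 (2007) 773.
\bibitem{Po} J.~Polchinski, Nucl. Phys. B231 (1984) 269.
\bibitem{Fr} D.~Friedan, Ann. Phys. 163 (1985) 318.
\bibitem{MT} R.R.~Metsaev and A.A.~Tseytlin, Phys. Lett. B191 (1987) 354; Nucl. Phys. B293 (1987) 385.
\bibitem{DT} D.~DeTurck, J. Diff. Geom. 18 (1983) 157.
\end{thebibliography}

\end{document}
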